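# The largest proper sublattice of a finite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freese, Hyndman and Nation, extending a theorem of Whaley, showed that a lattice with $n\ge3$ elements has a proper sublattice with at least $n^{1/3}$ elements. We show that this is best possible up to a constant factor, already for lattices of length three.

For modular lattices the correct exponent is known to be $1/2$. We show that for semimodular lattices, and for geometric lattices, it is $2/5$.

## Introduction

For a finite lattice $L$, let $\sigma(L)$ be the largest number of elements in a proper sublattice of $L$. Thus any set of more than $\sigma(L)$ elements generates $L$. This paper is about how small $\sigma(L)$ can be in comparison with $|L|$. It is convenient to invert the question, so for $s\ge 2$ we write $W(s)$ for the largest size of a finite lattice with $\sigma(L)\le s$.

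The question comes from a problem of Jónsson about infinite algebras. Whaley [Wh] proved that a lattice of infinite regular cardinality has a proper sublattice of the same cardinality. Freese, Hyndman and Nation [FHN] found the finite form of his theorem, and deduced that $\sigma(L)\ge |L|^{1/3}$ when $|L|\ge3$. They also obtained $\sigma(L)\ge |L|^{1/2}$ for modular lattices, and a linear bound for distributive lattices. The size of an individual maximal sublattice is a different matter, for which see Rival [Riv] and Adams, Freese, Nation and Schmid [AFNS].

The subspace lattice of the projective plane over the prime field $\mathbb F_p$ has about $2p^2$ elements, and its proper sublattices have $O(p)$ elements. The exponent $1/2$ is therefore right for modular lattices. For lattices in general, these results leave $W(s)$ between a multiple of $s^2$ and $s^3$, and to my knowledge neither exponent has been improved.

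Our first result, Theorem 1, is that $W(s)=\Theta(s^3)$. The extremal lattices are built from many copies of an affine plane with one parallel class removed. Each element other than $0$ and $1$ belongs to three of the copies, and the identifications are made partly at random. A proper sublattice is degenerate in every copy, and a large set cannot be degenerate in all three ways at once.

We then consider semimodular lattices, which behave like neither of the two classes above. Theorem 2 says that the analogue of $W(s)$ is $s^{5/2+o(1)}$, both for semimodular and for geometric lattices. It also says that this function is $o(s^{5/2})$, so here the answer is not a pure power.

Both constructions place independent random copies of a fixed structure on the blocks of a geometry. This device is familiar in Ramsey theory; see Brown and Rödl [BR] and Mattheus and Verstraete [MV].

Two things are left undetermined. We make no attempt to find the constant in Theorem 1, and the two bounds in Theorem 2 differ by a power of $\log s$.

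## Lattices and partial planes

All lattices are finite, and logarithms are to base 2. We first recall the source of the cube root, since we shall use the same counting again.

**Lemma 1.** *Suppose that $\sigma(L)\le s$.*

*(i) If $x\ne1$, at most $s$ elements lie weakly below $x$. If $x\neq0$, at most $s$ elements lie weakly above $x$.*

*(ii) A set of pairwise complementary elements of $L\setminus\{0,1\}$ has fewer than $s$ members.*

*Proof.* The sets in (i) are proper sublattices. For (ii), delete one member and adjoin $0$ and $1$. The result is a proper sublattice. $\square$

The following is the bound of [FHN] with a weaker constant.

**Proposition 1 [Wh, FHN].** *$W(s)\le 2s^3$.*

*Proof.* Let $\sigma(L)\le s$ and $x\ne0,1$. By Lemma 1(i), at most $s^2$ elements $y$ satisfy $x\vee y\ne1$, and at most $s^2$ satisfy $x\wedge y\ne0$. Take a maximal set of pairwise complementary elements of $L\setminus\{0,1\}$. Every element of $L\setminus\{0,1\}$ fails to be a complement of one of its members. Hence $|L|-2\le 2s^2(s-1)$. $\square$

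A *partial plane*, in the terminology of Hall [Hal], is a system of points and lines in which two distinct points are incident with at most one common line. Ours will always have at least two points and two lines. Given a partial plane $\Pi$, put each point below the lines incident with it, and adjoin $0$ and $1$. This gives a lattice $L(\Pi)$.

Call a set $S$ of points and lines *closed* if every point or line incident with two members of $S$ belongs to $S$. Deleting $0$ and $1$ from a proper sublattice of $L(\Pi)$ leaves a proper closed set. So if all proper closed sets have at most $t$ members, then $\sigma(L(\Pi))\le t+2$.

We shall often use the following immediate consequence of the definition, which also underlies the classical bound on the order of a subplane.

> $(*)$ Let $S$ be closed. Of the lines through a point outside $S$, at most one belongs to $S$. A line outside $S$ carries at most one point of $S$.

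**Theorem 1.** *For every sufficiently large prime $p$, there is a lattice $L$ of length three with $|L|=14p^3+2$ and $\sigma(L)\le 10^6p$. Consequently $W(s)=\Theta(s^3)$.*

The second assertion follows from the first, Bertrand's postulate, and Proposition 1. The first is proved in the next two sections. We show that in a single one of our building blocks, a proper closed set lies on boundedly many lines. We then glue the blocks together, and choose the gluing so that few elements can satisfy three such restrictions.

## Closed sets in biaffine planes

Let $p$ be prime. The *biaffine plane* $B_p$ has one copy of $\mathbb F_p^2$ as its points and another as its lines. The point $(x,y)$ is incident with the line $(x',y')$ iff
$$y+y'=xx'.$$
Thus $B_p$ is the affine plane over $\mathbb F_p$ without its vertical lines. The definition is symmetric in points and lines.

**Proposition 2.** *Let $S$ be closed in $B_p$, and let $X$ be its set of points. Then either $X=\mathbb F_p^2$, or $X$ can be covered by $19$ lines of the affine plane, vertical lines being allowed.*

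*Proof.* Suppose that neither alternative holds. Consider the lines through a point outside $X$. By $(*)$, all of them except the vertical one and at most one other contain at most one point of $X$. Therefore
$$|X|\le 3p. \tag{1}$$

On the other hand, through any point of $X$ there are at least 20 affine lines containing a further point of $X$. At least 19 of these are not vertical, and so belong to $S$.

Fix $Z\in X$. Among the lines of $S$ through $Z$, let $m$ be one containing the most points of $X$. Let $\ell$ be any other of these lines, and let $\ell'$ be a third. Put
$$A=(X\cap \ell)\setminus\{Z\},\qquad M=(X\cap m)\setminus\{Z\},\qquad a=|A|\le|M|.$$
Fix $P\in M$. At least 18 lines of $S$ through $P$ are not parallel to $\ell$, and they meet $\ell$ in distinct points of $X$. Hence $a\ge17$.

Now work in the projective completion of the plane. For $Q\in M$, let $\tau_Q$ be the projection of $\ell$ onto $\ell'$ from $P$, followed by the projection of $\ell'$ onto $\ell$ from $Q$. Choose new affine coordinates in which $m$ is at infinity, $\ell$ is $y=0$, and $\ell'$ is $y=1$. The points of $\ell$ other than $Z$ are then identified with $\mathbb F_p$, and $\tau_Q$ is translation by some $t_Q\in\mathbb F_p$. Different points $Q$ give different translations, so $T=\{t_Q:Q\in M\}$ has at least $a$ elements.

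Since $S$ is closed, each of the two projections takes points of $X$ to points of $X$, with at most two exceptions. An exception can occur only when, in the original coordinates, the projecting line is vertical or is parallel to the target line. It follows that $|(A+t)\setminus A|\le4$ for $t\in T$. Hence $|(A+t)\cap A|\ge a-8$ for $t\in T+T$.

The Cauchy–Davenport theorem gives $|T+T|\ge\min(p,2a-1)$. If $2a-1\le p$, we obtain
$$a^2=\sum_{t\in\mathbb F_p}|(A+t)\cap A|\ge(2a-1)(a-8)=a^2+a(a-17)+8,$$
which is false. So $a>p/2$. There were at least 18 choices for $\ell$, and therefore $|X|>9p$. This contradicts (1). $\square$

## Gluing planes

Let $F=\mathbb F_p^3$, with coordinates $x_0,x_1,x_2$ indexed modulo 3. An *$i$-slice* of $F$ is a set $\{x:x_i=a\}$. For each $i$ and each $a,b\in\mathbb F_p$, let $\pi_{i,a,b}$ be a permutation of $\mathbb F_p$, to be chosen later. Define
$$\varphi_i(x)=\bigl(x_{i+1},\ \pi_{i,x_i,x_{i+1}}(x_{i+2})\bigr).$$
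The map $\varphi_i$ restricts to a bijection from each $i$-slice onto $\mathbb F_p^2$.

Put $(d_0,d_1,d_2)=(0,1,3)$. Form a bipartite graph on two copies of $\mathbb Z/7$, joining $u$ in the first copy to $v$ in the second by an edge of colour $i$ when $v-u=d_i$. This is the Heawood graph. It is connected, it has no 4-cycles, and each vertex meets one edge of each colour.

We define a system $\Pi_p$ whose points are the symbols $(u,x)$ and whose lines are the symbols $[v,y]$, for $u,v\in\mathbb Z/7$ and $x,y\in F$. We declare $(u,x)$ incident with $[v,y]$ iff, for some $i$,
$$v-u=d_i,\qquad x_i=y_i,\qquad \varphi_i(x)\text{ is incident with }\varphi_i(y)\text{ in }B_p .$$

There is thus a copy of $F$ over each of the 14 vertices of the Heawood graph; we call it a *fibre*. Over an edge of colour $i$ lie $p$ disjoint copies of $B_p$, one for each $i$-slice. Exchanging $(u,x)$ with $[-u,x]$ preserves incidence, so $\Pi_p$ is self-dual.

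**Lemma 2.** *For any choice of the permutations, $\Pi_p$ is a partial plane.*

*Proof.* Suppose that distinct points $(u,x)$ and $(u',x')$ are both incident with distinct lines $[v,y]$ and $[v',y']$. The Heawood graph has no 4-cycles, so $u=u'$ or $v=v'$. By duality, we may assume $u=u'$.

Let the edge $uv$ have colour $i$. Then $x_i=x'_i$, and $\varphi_i(x)$ and $\varphi_i(x')$ are distinct points of a non-vertical line. Hence
$$x_i=x_i',\qquad x_{i+1}\ne x'_{i+1}.$$
This cannot hold for two different colours, since of any two residues modulo 3, one is the successor of the other. So $uv'$ also has colour $i$, and $v=v'$. The four elements now lie in a single copy of $B_p$, which is impossible. $\square$

An *$i$-curve* is a subset of an $i$-slice which $\varphi_i$ maps onto a line of the affine plane. We call the curve *vertical* if that line is vertical. An *$i$-surface* is a union of $p$ $i$-curves, one in each $i$-slice.

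**Lemma 3.** *For $p$ sufficiently large, the permutations can be chosen so that:*

*(i) A $0$-surface, a $1$-surface and a $2$-surface never have more than $10p$ common elements.*

*(ii) No set $\{x: x_i=a,\ x_{i+1}=b\}$ can be covered by nineteen $(i+1)$-curves.*

*Proof.* Choose the permutations independently and uniformly at random.

For (i), fix an affine line for each of the $3p$ slices. This can be done in $(p^2+p)^{3p}$ ways, and it determines random surfaces $\Sigma_0,\Sigma_1,\Sigma_2$. Say that $x\in F$ is *$i$-vertical* if the line fixed for its $i$-slice is vertical. The condition $x\in\Sigma_i$ takes one of two forms.

- If $x$ is $i$-vertical, it says that $x_{i+1}$ has a prescribed value, depending only on $i$ and $x_i$. No randomness is involved.
- Otherwise, it says that $\pi_{i,x_i,x_{i+1}}(x_{i+2})$ has a prescribed value, depending only on $i$, $x_i$ and $x_{i+1}$. This has probability $1/p$.

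Let $\Sigma=\Sigma_0\cap\Sigma_1\cap\Sigma_2$. An element of $\Sigma$ which is both $i$-vertical and $(i+1)$-vertical is determined by $x_i$. So at most $3p$ elements of $\Sigma$ are vertical for two or more indices.

Let $E$ be the set of $x\in F$ which are vertical for at most one index, and put $w(x)=\Pr(x\in\Sigma)$. If $x$ is vertical for no index, then $w(x)=p^{-3}$. Of the other elements of $E$, at most $3p^2$ have $w(x)\neq0$, and for these $w(x)=p^{-2}$. Thus $\sum_{x\in E}w(x)\le4$.

Let $T\subseteq E$. If two elements of $T$ impose conditions on the same permutation, they require it to take the same value at different arguments, and then $T\subseteq\Sigma$ is impossible. Otherwise the conditions are independent. In both cases $\Pr(T\subseteq \Sigma)\le\prod_{x\in T}w(x)$. Summing over the sets $T$ of size $7p$,
$$\Pr(|\Sigma\cap E|\ge7p)\le\frac{4^{7p}}{(7p)!}\le\Bigl(\frac{2}{p}\Bigr)^{7p}.$$
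So (i) fails with probability at most $(2p^2)^{3p}(2/p)^{7p}=(2^{10}/p)^p$.

The set in (ii) lies in one $(i+1)$-slice. Its image under $\varphi_{i+1}$ is the graph of $c\mapsto\pi_{i+1,b,c}(a)$, which is a uniformly random function from $\mathbb F_p$ to itself. If 19 lines cover this graph, one of them contains $t=\lceil p/19\rceil\ge2$ of its points, and so is not vertical. The probability of this is at most $p^2\binom pt p^{-t}\le p^2/t!$. So (ii) fails with probability at most $3p^4/t!$.

Both failure probabilities tend to zero. $\square$

*Proof of Theorem 1.* Choose the permutations as in Lemma 3, and let $S$ be a proper closed set of $\Pi_p$. Its intersection with each copy of $B_p$ is closed in that copy. By Proposition 2 and its dual, in each fibre and each $i$-slice, the part of $S$ is either the whole slice or is covered by nineteen $i$-curves.

Suppose that $S$ contains the whole slice $x_i=a$ of some fibre. For every $b$, the part of $S$ in the slice $x_{i+1}=b$ then contains the set in Lemma 3(ii), and so is the whole of that slice. Thus $S$ contains the fibre. Each element of a neighbouring fibre is incident with $p$ elements of this one, so $S$ contains the neighbouring fibres too. Since the Heawood graph is connected, $S$ is everything, a contradiction.

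It follows that, for each $i$, the part of $S$ in any fibre is covered by nineteen $i$-surfaces. By Lemma 3(i), it has at most $19^3\cdot10p$ elements. Therefore
$$\sigma(L(\Pi_p))\le 14\cdot19^3\cdot10p+2\le10^6p,$$
while $L(\Pi_p)$ has $14p^3+2$ elements. $\square$

## Semimodular lattices

A lattice is *semimodular* if $x\vee y$ covers $y$ whenever $x$ covers $x\wedge y$. Such a lattice is graded, and joining with an atom raises the height by at most one. It is *geometric* if, in addition, every element is a join of atoms. Define $W_{\rm sm}(s)$ and $W_{\rm geo}(s)$ by restricting the definition of $W(s)$ to these two classes.

**Theorem 2.** *There is a constant $C$ such that, for all sufficiently large $s$,*
$$\frac{s^{5/2}}{(\log s)^{45}}\le W_{\rm geo}(s)\le W_{\rm sm}(s)\le \frac{Cs^{5/2}}{(\log s)^{1/2}}.$$

We prove the upper bound here, and the lower bound in the next section. The logarithmic saving comes from a theorem of Alon, Krivelevich and Sudakov.

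**Proposition 3 [AKS].** *Let $2\le f\le d^2$. If a graph has maximum degree at most $d$, and the neighbourhood of each vertex spans at most $d^2/f$ edges, then its chromatic number is $O(d/\log f)$.* $\square$

**Proposition 4.** *If $L$ is semimodular and $\sigma(L)\le s$, then $|L|=O(s^{5/2}/(\log s)^{1/2})$.*

*Proof.* If $L$ has length at most two, Lemma 1(ii) gives $|L|\le s+1$. So assume that the length is at least three, and fix an atom $a$. At most $s^2$ elements $x$ satisfy $x\vee a\ne1$. By semimodularity, these include everything except $1$ and some of the coatoms. In particular, the number $v$ of atoms is at most $s^2$. It remains to count the coatoms.

Let $k$ be a positive integer. Each atom lies below at most $s$ coatoms, so at most $vs/k$ coatoms lie above more than $k$ atoms. Let $G$ be the graph on the remaining coatoms in which two are adjacent if they lie above a common atom. Its degrees are less than $ks$. Distinct non-adjacent vertices are complementary, so by Lemma 1(ii) its independent sets have fewer than $s$ vertices. The number of coatoms is therefore at most
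$$vs/k+s\,\chi(G). \tag{2}$$

Suppose first that the length is at least four. For any atoms $b$ and $b'$, the element $y=a\vee b\vee b'$ is not $1$. There are at most $s$ possibilities for $y$, and at most $s^2$ pairs $(b,b')$ below each. Hence $v^2\le s^3$. Taking $k=\lceil s^{1/4}\rceil$ and using $\chi(G)\le ks$, we find that (2) is $O(s^{9/4})$.

Suppose next that the length is three. Take $k=\lceil(s\log s)^{1/2}\rceil$ and $d=ks$. Adjacent coatoms $c,c'$ meet in an atom. A common neighbour either lies above this atom, or is the join of an atom below $c$ and an atom below $c'$. So there are at most $s+k^2$ common neighbours. For large $s$, each neighbourhood therefore spans at most $d(s+k^2)\le d^2/s^{1/3}$ edges. Proposition 3 gives $\chi(G)=O(ks/\log s)$, and both terms of (2) have the required size. $\square$

## Geometric lattices

A partial plane is a *linear space* if any two points lie on a line and every line has at least two points. For such a partial plane, $L(\Pi)$ is geometric. We shall obtain a suitable linear space from an affine plane of order $r^2$ by breaking some of its lines into affine planes of order $r$.

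Throughout this section, $r$ is a sufficiently large power of 2, and
$$q=r^2,\qquad \lambda=\log q,\qquad K=\lambda^{12},\qquad \rho=\frac1{rK}.$$
We use the Chernoff bounds in the following form. If $\xi$ is a sum of independent indicator variables and has mean $\mu$, then
$$\Pr(\xi\le\mu/2)\le e^{-\mu/8},\qquad \Pr(\xi\ge t)\le2^{-t}\quad\text{for }t\ge6\mu. \tag{3}$$

First we select the lines to be broken. The proof describes a bad configuration by a small sample of its members, an idea which goes back to Kleitman and Winston [KW].

**Lemma 4.** *There is a set $\mathcal B$ of lines of the affine plane $\mathbb F_q^2$ such that:*

*(i) $|\mathcal B|\ge\rho q^2/2$.*

*(ii) At most $r$ members of $\mathcal B$ pass through any point, and at most $r$ lie in any parallel class.*

*(iii) If $\mathcal L\subseteq\mathcal B$ has $N\ge rK$ members, then at least $N^2/2$ ordered pairs of distinct members of $\mathcal L$ meet in a point which lies on at most $\lambda^5\rho N$ members of $\mathcal L$.*

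*Proof.* Put each line into $\mathcal B$ independently with probability $\rho$. By (3), properties (i) and (ii) hold with probability tending to 1.

Let $m\ge2\lambda^3$ be an integer, and let $\mathcal S$ be a set of at most $m$ lines of the plane. At most $m^2/2$ points lie on two or more members of $\mathcal S$. Call a line *rich* for $(m,\mathcal S)$ if it contains at least $m/\lambda^3$ of these points. Counting pairs of points shows that there are at most $\lambda^6m^2$ rich lines. By (3), except with probability $2^{-4\lambda m}$,
$$\#\{\text{rich lines in }\mathcal B\}\le 6\rho\lambda^6m^2+4\lambda m. \tag{4}$$
There are at most $2^{3\lambda m}$ sets $\mathcal S$ for each $m$. We may therefore fix $\mathcal B$ satisfying (i), (ii), and (4) for all $(m,\mathcal S)$.

Suppose that (iii) fails for $\mathcal L$. By the *multiplicity* of a point we mean the number of members of $\mathcal L$ through it. By (ii), all multiplicities are at most $r$, and at most $Nr\le N^2/K$ ordered pairs are parallel. So at least $N^2/3$ ordered pairs meet in points of multiplicity greater than $\lambda^5\rho N$. Divide these multiplicities into at most $\lambda$ dyadic ranges. We find a number $k$, with
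$$\lambda^5\le\lambda^5\rho N\le k\le r,$$
such that at least $N^2/(3\lambda)$ ordered pairs meet in the set $Z$ of points whose multiplicity lies in $[k,2k)$.

A line is the first member of at most $N$ of these pairs. Hence at least $N/(6\lambda)$ members of $\mathcal L$ are each the first member of at least $N/(6\lambda)$ of them. Each such line contains at least $N/(12\lambda k)$ points of $Z$.

Now sample each member of $\mathcal L$ independently with probability $16\lambda/k$. By (3), a given point of $Z$ lies on fewer than two sampled lines with probability at most $e^{-2\lambda}=o(q^{-2})$. With probability at least $1/2$, the sample has at most $m=\lceil32\lambda N/k\rceil$ members. So there is a set $\mathcal S$ of at most $m$ lines such that every point of $Z$ lies on at least two of them.

Since $N/k\ge K$, we have $m\ge2\lambda^3$ and $N/(12\lambda k)\ge m/\lambda^3$. Thus at least $N/(6\lambda)$ members of $\mathcal B$ are rich for $(m,\mathcal S)$, and (4) gives
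$$\frac N{6\lambda}=O\Bigl(\frac{\lambda^8\rho N^2}{k^2}+\frac{\lambda^2N}{k}\Bigr)=O\Bigl(\frac N{\lambda^2}\Bigr).$$
The last step uses $k^2\ge\lambda^{10}\rho N$ and $k\ge\lambda^5$. For large $r$ this is a contradiction. $\square$

Fix such a set $\mathcal B$. For each $b\in\mathcal B$, choose a bijection $\beta_b:\mathbb F_r^2\to b$. The images under $\beta_b$ of the $q+r$ lines of $\mathbb F_r^2$ are the *short lines* in $b$. The lines of $\mathbb F_q^2$ outside $\mathcal B$ are the *long lines*. The points of $\mathbb F_q^2$, with the short and long lines, form a linear space $\Gamma_r$.

**Lemma 5.** *The bijections can be chosen so that the following holds for every power of two $j$ with $1\le j\le r$. If we select $qK/j$ members of $\mathcal B$, and $j$ short lines in each, then more than $3q$ points lie on two or more of the selected short lines.*

*Proof.* Choose the bijections independently and uniformly at random. Fix $j$, and put $N=qK/j\ge rK$ and $\theta=j/(2r)$. Fix $\mathcal L\subseteq\mathcal B$ of size $N$, and for each $b\in\mathcal L$ fix $j$ lines of $\mathbb F_r^2$. These $j$ lines cover at least $jr-\binom j2\ge jr/2=\theta q$ points. Mark exactly $\theta q$ of the covered points, and let $U_b$ be the image of the marked points under $\beta_b$. The sets $U_b$ are independent, and each is a uniformly random subset of $b$ of size $\theta q$.

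We must bound the probability that at most $3q$ points lie in two or more of the $U_b$. Consider instead independent sets $U'_b$, obtained by keeping each point of $b$ independently with probability $\theta$. The most likely size of $U_b'$ is $\theta q$, so this size has probability at least $1/(q+1)$. Conditioning on it gives the distribution of $U_b$. Hence any event is at most $(q+1)^N$ times as likely for the $U_b$ as for the $U'_b$.

For the $U_b'$, the events that different points are covered at least twice are independent. Suppose that $z$ lies on $k_z\ge2$ members of $\mathcal L$. Then its event has probability at least
$$\tfrac1{16}\min(1,k_z\theta)^2.$$
Indeed, if $k_z\theta\le1$, the probability is at least $\binom{k_z}2\theta^2(1-\theta)^{1/\theta}$, and $(1-\theta)^{1/\theta}\ge1/4$ because $\theta\le1/2$. If $k_z\theta>1$, apply this estimate to just $1/\theta$ of the lines.

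Now sum over the points with $2\le k_z\le\lambda^5\rho N$. Since $\theta N=rK/2$, they satisfy $k_z\theta\le\lambda^5$. By Lemma 4(iii), they satisfy $\sum k_z^2\ge N^2/2$. The expected number of points covered at least twice is therefore at least
$$\frac{\theta^2N^2}{32\lambda^{10}}=\frac{\lambda^2qK}{128}\ge 6q.$$
By (3), the probability that there are at most $3q$ such points is at most $\exp(-\lambda^2qK/1024)$.

There are at most $\lambda$ values of $j$. For each, the number of choices of $\mathcal L$ and of the lines of $\mathbb F_r^2$, multiplied by the conditioning factor, is at most
$$(q^2+q)^N(q+r)^{jN}(q+1)^N\le2^{5\lambda qK}.$$
The total probability of failure thus tends to zero. $\square$

**Proposition 5.** *With the bijections of Lemma 5,*
$$|L(\Gamma_r)|\ge\frac{q^{5/2}}{2\lambda^{12}},\qquad \sigma(L(\Gamma_r))\le4\lambda^{13}q.$$

*Proof.* There are at least $q|\mathcal B|\ge\rho q^3/2$ short lines, which gives the first inequality.

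Let $S$ be a proper closed set, and let $X$ be its set of points. Some point lies outside $X$, since otherwise $S$ would contain every line as well. By Lemma 4(ii), this point lies on at most $q+1+r^2=2q+1$ lines of $\Gamma_r$. These lines cover all the points, so $(*)$ gives
$$|X|\le3q.$$

Every point lies on at least two long lines, so some long line $\ell$ is not in $S$. Fewer than $q$ long lines are parallel to $\ell$. By $(*)$, at most one point of $\ell$ is in $X$, and each other point of $\ell$ lies on at most one line of $S$. Hence $S$ has at most $3q$ long lines.

The same argument, carried out in the affine plane of order $r$ on $b$, shows that a member $b$ of $\mathcal B$ which is not contained in $X$ has at most $3r$ short lines in $S$. At most three members of $\mathcal B$ are contained in $X$, because four of them cover at least $4q-6$ points. Those which are contained in $X$ contribute at most $6q$ short lines.

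Now consider the members $b\not\subseteq X$ which have $j_b\ge1$ short lines in $S$. Assign to $b$ the largest power of two $j$ not exceeding $\min(j_b,r)$, so that $j\le j_b\le3j$. A point on two lines of $S$ belongs to $X$, and $|X|\le3q$. By Lemma 5, each value $j$ is therefore assigned to fewer than $qK/j$ members of $\mathcal B$. So each value accounts for at most $3qK$ short lines, and there are at most $\lambda$ values.

Altogether, $|S|+2\le12q+3\lambda qK+2\le4\lambda^{13}q$. $\square$

*Proof of Theorem 2.* The upper bound is Proposition 4. For the lower bound, given $s$, take the largest power of two $r$ for which $4\lambda^{13}q\le s$. Then $\lambda\le\log s$, and $q$ is at least a constant multiple of $s/(\log s)^{13}$. By Proposition 5, the geometric lattice $L(\Gamma_r)$ has $\sigma\le s$, and its size is at least a constant multiple of $s^{5/2}/(\log s)^{89/2}$. For large $s$, this exceeds $s^{5/2}/(\log s)^{45}$. $\square$
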